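\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}
\title[Periodic maps of surfaces and of Euclidean spaces]
{The minimal Euclidean embedding dimension of every periodic surface map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every periodic map $f$ of a closed oriented surface, we determine the least $m$ such that $f$ embeds equivariantly into a periodic diffeomorphism of $\RR^m$, all maps being smooth and orientation-preserving. The answer is a finite condition on the rotation angles of $f$. It rests on a converse to Smith theory with no loss of dimension: for all periods and all $m$, we characterize the collections of isotropy representations of periodic diffeomorphisms of $\RR^m$. We deduce that it is NP-hard to decide whether the least $m$ is at most $15$.
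\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let a finite group $G$ act on a compact manifold $M$. By theorems of Mostow \cite{Mos} and Palais \cite{Pal}, $M$ embeds equivariantly into an action of $G$ on some $\RR^m$ or $S^m$. To find the least $m$, one has to know which actions of $G$ exist in a given dimension. For orthogonal actions this is representation theory. For smooth actions it is the main difficulty.

We consider the cyclic group $G=\langle f\rangle$ generated by a map $f$ of order $n>1$ on $\Sigma_g$, the closed connected oriented surface of genus $g$. All actions are {\it smooth, faithful and orientation-preserving}, and all embeddings are smooth. We write $M^H$ for the fixed set of $H$ and $G_x$ for the stabilizer of $x$. A point $x$ is {\it singular} if $G_x\ne1$, and $|G_x|$ is its {\it index}.

\begin{definition}
Let $E_g(f)$ be the least $m$ for which there are an action of $G$ on $\RR^m$ and an equivariant embedding $\Sigma_g\to\RR^m$. Define $D_g(f)$ in the same way with $S^m$ in place of $\RR^m$.
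\end{definition}

\begin{question}\label{que}
What are $E_g(f)$ and $D_g(f)$ for a given periodic map $f$?
\end{question}

The question for $D_g(f)$ was raised by C.~Wang, S.~Wang and Z.~Wang \cite{WWW}, who answered it for $n\geq 3g$. The number $E_g(f)$ is the orientation-preserving version of the invariant $\tilde d_g(G)$ proposed by C.~Wang and Z.~Wang \cite{WW}, who expect it to be harder to determine than its orthogonal analogue. The maps which embed in dimension three are classified in \cite{Ru} and \cite{NWW}. For orthogonal actions, bounds are given in \cite{Wz}, and \cite{WW} gives an embedding criterion for representations of dimension at least five whose singular set has codimension greater than two.

If $n$ is not a prime power, smooth actions on $\RR^m$ can be far from orthogonal \cite{CF, Ki, HKMS}. Their fixed sets and tangent representations were studied by Edmonds and Lee \cite{EL}, Pawa\l owski \cite{Paw} and Oliver \cite{Ol}. These general results are stable: they allow a large representation to be added. Question~\ref{que} requires an answer in each fixed dimension.

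In this paper we give such an answer, and use it to determine $E_g(f)$ for all $f$. Fix $m\ge3$. Call a subgroup {\it primary} if it is nontrivial and has prime power order. A {\it type} is a pair $(H,V)$, where $H\le G$ and $V$ is a faithful representation $H\to SO(m)$, together with an orientation of $V/V^A$ for each primary $A\le H$. Two types with the same group are identified if some equivariant linear isomorphism between them respects these orientations. There are finitely many types. For $L\le H$, let $V[L]$ be the type $(K,V|_K)$, where $K\le H$ is the pointwise stabilizer of $V^L$. It describes the action near a generic point of $V^L$.

\begin{definition}\label{def:system}
A {\it Smith system} of dimension $m$ is a set $\TT$ of types, closed under the operations $V\mapsto V[L]$, such that for each primary $A\le G$:

(S1) Some $(H,V)\in\TT$ has $A\le H$, and $V[A]$ is the same type for all such members. Denote this type by $(K_A,U_A)$, and put $d_A=\dim U_A^A$.

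(S2) If $d_A=m-2$, then for each primary $B$ some $(H,V)\in\TT$ has $AB\le H$.

(S3) If $d_A\le2$, then exactly one member of $\TT$ has group $G$, and every member with $A\le H$ has $H=K_A$ or $H=G$.
\end{definition}

\begin{definition}\label{def:model}
A {\it local model} of $f$ of dimension $m$ consists of a Smith system $\TT$ of dimension $m$ and, for one point $x$ in each singular orbit of $\Sigma_g$, a member $(G_x,V_x)\in\TT$ with an equivariant linear injection $j_x:T_x\Sigma_g\to V_x$, such that:

(M1) If $d_A=m-2$, then $\sum_{x\in\Sigma_g^A}\epsilon_A(x)=0$. Here $\epsilon_A(x)=\pm1$ is the sign of the isomorphism $T_x\Sigma_g\to V_x/V_x^A$ induced by $j_x$, taken to be constant on orbits.

(M2) If some $d_A\le2$ and $f$ has more than one fixed point, then $V_x^G\neq0$ at the fixed points $x$.
\end{definition}

\begin{theorem}\label{main1}
Let $f$ be any periodic map on $\Sigma_g$, and let $m\geq3$. Then $\Sigma_g$ embeds equivariantly into some action of $G$ on $\RR^m$ if and only if $f$ has a local model of dimension $m$. Thus $E_g(f)$ is the least dimension of a local model of $f$.
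\end{theorem}

In particular $E_g(f)$ depends only on $n$ and the rotation data of the singular orbits, and it can be found by a finite search.

The main ingredient does not mention surfaces. A {\it co-orientation} of a $G$-manifold $M$ is a $G$-invariant orientation of the normal bundle of $M^A$ for each primary $A$. It makes $(G_y,T_yM)$ a type for each $y\in M$.

\begin{theorem}\label{main2}
Let $m\ge3$. Every action of $G$ on $\RR^m$ has a co-orientation. A set of types is the set of types of the points of a co-oriented action on $\RR^m$ if and only if it is a Smith system.
\end{theorem}

For example, this settles the comparison of two fixed points in every dimension.

\begin{corollary}\label{cor:pairs}
Two non-isomorphic faithful representations $V,W:G\to SO(m)$ occur at fixed points of one action on $\RR^m$ if and only if they can be made into types so that $V[A]=W[A]$ and $\dim V^A\ge3$ for every primary $A$.
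\end{corollary}

For many maps, Theorem~\ref{main1} becomes a problem about finite sets. If $n$ is squarefree and $p\mid n$ is prime, let $\Sigma(p)$ be the fixed set of $f^{n/p}$. Let $\ell_p$ be the number of different rotation angles, up to sign, of $f^{n/p}$ at these points. Call $f$ {\it separated} if $n$ is squarefree, and each $\Sigma(p)$ meets another $\Sigma(q)$ but is contained in no other. A family of sets $(I_p)$ is an {\it antichain} if $I_p\not\subset I_q$ for $p\ne q$.

\begin{theorem}\label{main3}
(1) Let $f$ be separated. Then $E_g(f)\le2k+3$ if and only if there are integers $a_p\le k+1-\ell_p$, one for each prime $p\mid n$, with the following property: for each index $d$ of a singular point, there is an antichain $(I_p)_{p\mid d}$ of subsets of $\{1,\dots,k\}$ with $|I_p|=a_p$.

(2) It is NP-hard to decide whether $E_g(f)\le15$, where $f$ is given by $n$, the genus of $\Sigma_g/G$ and the monodromies of the branch points, written in binary.
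\end{theorem}

So, unless $\mathrm P=\mathrm{NP}$, the criterion in Theorem~\ref{main1} cannot be replaced by a formula which can be evaluated in polynomial time.

We do not determine $D_g(f)$ in general, since our actions need not be smooth at infinity. The two invariants compare as follows.

\begin{proposition}\label{prop:sphere}
$E_g(f)$ is the least $m$ such that $f$ embeds equivariantly into an orientation-preserving homeomorphism of $S^m$ of order $n$ which fixes a point off the surface and is smooth away from that point. If the number of fixed points of $f$ is neither $0$ nor $2$, then $E_g(f)\le D_g(f)$.
\end{proposition}

{\bf About the Proofs.} Section~\ref{sec:constr} constructs the actions and the embeddings. Section~\ref{sec:proof} derives the necessary conditions from Smith theory and completes the proofs.

We use several classical ideas: infinite telescopes \cite{CF, Ki}, equivariant handles \cite{EL, Paw}, projectivity of the homology left over by Smith theory \cite{Jo}, and Whitehead's nested handlebodies \cite{Wh}. The new problem is that there is no room. The fixed sets of different primes can be nested with codimension two, and can have dimension three, so the usual general position arguments for cells of high dimension are not available.

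The construction has three steps, and uses only handles of index at most two. Step~1: Make the fixed sets acyclic mod $p$ in the limit, by moves which create no $2$-cycles modulo any other prime. Step~2: Attach free $2$-handles, and remove the resulting $H_2$ by re-embedding each stage in the next. The union is $\RR^m$. Linking numbers with the fixed sets of codimension two are controlled throughout. Step~3: Embed the surface. Here we follow the orbifold argument of \cite{WW}, and add the case of codimension two.

\section{Constructions of actions and equivariant embeddings}\label{sec:constr}

In this section $\TT$ is a Smith system of dimension $m$. In Sections~\ref{subsec:handle}--\ref{subsec:euclid} we assume $m\ge5$ and realize $\TT$ on $\RR^m$. In Section~\ref{subsec:surface} we embed the surfaces. Homology has integer coefficients unless others are specified.

\subsection{Equivariant handlebodies}\label{subsec:handle}

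For any type $(H,V)$ the group $H$ is cyclic. So $V$ is an orthogonal sum of planes on which $H$ acts by rotations, and of a trivial line if $m$ is odd. Each fixed subspace is a sum of some of these summands, and has even codimension.

Call the trivial group and the groups $K_A$ {\it principal}. If $K_A=K_B$, then $U_B=U_A[B]=U_A$. So we may write $U_K$ and $d_K$ for principal $K$, with $U_1=\RR^m$ and $d_1=m$. By (S1), if $(H,V)\in\TT$ and $A\le H$, then $K_A\le H$ and $V^A=V^{K_A}$.

A {\it $\TT$-manifold} is an oriented and co-oriented $G$-manifold $M$, possibly with boundary, all of whose types lie in $\TT$. For principal $K$, every component of $M^K$ has dimension $d_K$. Let $M_K$ be the set of points with stabilizer exactly $K$. These points have type $U_K$, and $M^K\setminus M_K$ is a union of submanifolds of codimension at least two. General position in $M_K$ is always applied in the manifold $M_K/G$. Thus an {\it embedded} curve or surface in $M_K$ is disjoint from its translates under $G/K$.

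Let $R_1,\dots,R_s$ be the principal groups with $d_{R_i}=m-2$. Put $Z_i=M^{R_i}$ and $Z=\bigcup Z_i$. Choose a primary $A_i$ with $K_{A_i}=R_i$, and use it to orient the normal bundle of $Z_i$. The decomposition into planes shows that the $Z_i$ have normal crossings, and that for principal $K$ the set $M^K$ lies in $Z_i$ if $R_i\le K$ and is transverse to $Z_i$ otherwise. The singular points outside $Z$ lie in submanifolds of codimension at least four.

\begin{lemma}\label{lem:char}
For each $i$ there is a character $\lambda_i:G\to S^1$ with the following property. Let $(H,V)\in\TT$. If $R_i\le H$, then $H$ acts on the oriented plane $V/V^{R_i}$ by $\lambda_i$. Otherwise $\lambda_i$ is trivial on $H$.
\end{lemma}

\begin{proof}
For primary $B$, let $\lambda_B$ be the character of $B$ on $U_B/U_B^{R_i}$ if $R_i\le K_B$, and the trivial character otherwise. If $(H,V)\in\TT$ and $BR_i\le H$, then $B$ acts on $V/V^{R_i}$ by $\lambda_B$. This follows from (S1) in the first case, and from transversality in the second. By (S2) such a member exists when $B$ is a Sylow subgroup $P$ of $G$. Hence $\lambda_B=\lambda_P|_B$ for all primary $B\le P$. Let $\lambda_i$ be the product of the $\lambda_P$. The first assertion follows. If $R_i\not\le H$ and $B\le H$ is primary, then $R_i\not\le K_B$, so $\lambda_i$ is trivial on $B$.
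\end{proof}

A {\it linking system} on a $\TT$-manifold $M$ is a tuple $u=(u_1,\dots,u_s)$ of $G$-invariant homomorphisms $u_i:H_1(M\setminus Z_i)\to\ZZ$, where $u_i$ takes the value $1$ on each positive meridian of $Z_i$. It gives a homomorphism $u:\pi_1(M\setminus Z)\to\ZZ^s$.

Write $D(V)$ for the unit disk of $V$. A {\it $0$-handle} is $G\times_HD(V)$ with $(H,V)\in\TT$. For $k=1,2$ and principal $K$, a {\it $k$-handle of type $K$} is
\[G\times_K(D^k\times D(U)),\qquad U_K=\RR^k\oplus U.\]
We use it only when $d_K\ge k+2$, and we attach it compatibly with the orientations and co-orientations. Attaching regions are taken thin and disjoint. The $1$-handles are attached to the $0$-handles, and the $2$-handles to the union of the $0$- and $1$-handles.

The resulting {\it handlebody} $Y$ is a $\TT$-manifold. It has a cellular chain complex $C_*(Y)$ of permutation modules, and $C_*(Y^L)$ is spanned by the cells fixed by $L$. Extending the cores of the handles inwards gives the {\it spine} $\Gamma$. This is a compact invariant finite union of submanifolds of dimension at most $2$, or at most $1$ if there are no $2$-handles. There is an equivariant diffeomorphism $Y\setminus\Gamma\cong\partial Y\times(0,1]$. So anything which misses $\Gamma$ can be pushed to $\partial Y$ without changing stabilizers.

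Call $(H,V)\in\TT$ {\it rigid} if $H$ contains a primary $A$ with $d_A\le2$. If there are rigid members, then by (S3) there is a unique member $(G,W)$, and each rigid member is $W$ or some $W[A]$. Fix an integer $\nu\ge1$.

\begin{lemma}\label{lem:start}
There is a handlebody $Y_0$ without $2$-handles such that:

(1) every member of $\TT$ occurs in $\Int Y_0$, and each non-rigid one on at least $\nu$ orbits;

(2) for principal $K$, the set $Y_0^K$ is connected and meets every $Z_i$;

(3) $Y_0$ has a linking system.
\end{lemma}

\begin{proof}
Take $\nu$ copies of the $0$-handle of each non-rigid member. If there are rigid members, add one copy of $D(W)$. This gives (1). If $d_K\le2$, the fixed set of $K$ is the disk $D(W^K)$, and no $1$- or $2$-handle will ever meet it.

For each principal $K$ with $d_K\ge3$, join the components of the fixed set of $K$ by $1$-handles of type $K$. Both feet have type $U_K$, so the co-orientations can be matched. The orientations can then be matched by reflecting a $K$-fixed direction. With (1) and (S2), this gives (2).

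For (3) we construct a $\lambda_i$-equivariant map $Y_0\setminus Z_i\to S^1$ of degree one on meridians, and let $u_i$ be the induced map on $H_1$. On $D(V)$ use the angular coordinate of $V/V^{R_i}$ if $R_i\le H$, and a constant otherwise. By Lemma~\ref{lem:char}, this extends equivariantly over the $0$-handles. Consider a $1$-handle of type $K$. Its feet give two $K$-equivariant maps $D(U)\setminus Z_i\to S^1$. Their ratio is $K$-invariant and null-homotopic. Its logarithm is also $K$-invariant, since $\operatorname{Hom}(K,\ZZ)=0$. So the two maps are equivariantly homotopic, and the map extends over the handle.
\end{proof}

A {\it framing} of an embedded arc or circle $c$ in $M_K$ is a $K$-equivariant product structure $c\times D(U)$ on a tubular neighborhood, taken in $\partial M$ if $c\subset\partial M$. The {\it parallel} of $c$ is $c\times\{v\}$, where $v$ has trivial stabilizer. Such $v$ form a connected set. A framed circle is {\it neutral} if $u$ vanishes on its parallel.

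We will use two operations. The first is to attach a $2$-handle along a neutral circle. This divides $H_1(M\setminus Z_i)$ by the translates of the parallel, so the linking system extends uniquely. The second is to {\it add a loop of type $K$}, that is, to form the equivariant boundary sum with $G\times_K(S^1\times D(U))$, where $U_K=\RR\oplus U$. This attaches a $1$-handle whose core is a cycle. We extend $u$ by declaring $S^1\times\{0\}$ neutral.

\begin{lemma}\label{lem:neutral}
Let $J$ be obtained from $Y_0$ by adding loops, and let $K$ be principal with $d_K\ge3$. Call a loop $c$ in $J_K$ unlinked if $u_i(c)=0$ whenever $R_i\not\le K$.

(1) Every class in $H_1(J^K)$ is represented by an unlinked loop in $J_K$.

(2) An unlinked embedded circle in $\partial J_K$ has a neutral framing.

(3) Let $\alpha,\alpha'$ be embedded arcs in $\Int J_K$ which agree near their ends, with $\alpha'-\alpha$ unlinked. Given a framing of $\alpha$, there is a framing of $\alpha'$, equal to it near the ends, such that $u$ vanishes on the difference of the parallels.
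\end{lemma}

\begin{proof}
By general position, $J_K$ is connected and the class is represented in $J_K$. If $R_i\not\le K$, then $Z_i$ meets $J^K$ transversely in a nonempty set. Adding meridians of $Z_i\cap J^K$ changes $u_i$ by any integer. It changes neither the other $u_j$ nor the class in $H_1(J^K)$. This proves (1).

Split $TJ$ over $J_K$ into $K$-isotypic summands. All of them are complex bundles, except the trivial summand and, if $|K|$ is even, the sign summand. Let $A$ be the Sylow $2$-subgroup of $K$. The $A$-fixed subbundle is oriented, and it is the sum of the trivial summand and complex ones. If $A\ne1$, the subbundle fixed by its subgroup of index two is also oriented, and it contains the sign summand. So both real summands are orientable over $J_K$. Hence a circle has a framing, and in (3) the framing extends from the ends over $\alpha'$. For $R_i\not\le K$ the required value of $u_i$ is already zero. For $R_i\le K$, a full twist of the framing in the normal plane of $Z_i$ commutes with $K$ and changes only $u_i$, by $\pm1$. This proves (2) and (3).
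\end{proof}

If $d_K\geq4$, we can push the loop in (1) off the spine into $\partial J_K$, which has dimension at least three. So every class in $H_1(J^K)$ is represented by a neutral circle in $\partial J_K$ which misses any given attaching circles.

\subsection{Killing homology one prime at a time}\label{subsec:prime}

Call a handlebody $Y$ {\it admissible} if it is obtained from $Y_0$ by the two operations above, and if for every prime $p$ and every nontrivial $p$-subgroup $A$,
\begin{equation}\label{eq:adm}
H_2(Y;\FF_p)=0,\qquad H_2(Y,Y^A;\FF_p)=0.
\end{equation}
The first condition is imposed also when $p\nmid n$. Clearly $Y_0$ is admissible, and every admissible $Y$ has the three properties in Lemma~\ref{lem:start}.

\begin{proposition}\label{prop:kill}
Let $Y$ be admissible and let $p$ be a prime. There are an admissible $Y'$ and an equivariant embedding $Y\to\Int Y'$ which preserves orientations, co-orientations and linking systems, and is zero on $H_1(\,\cdot\,;\FF_p)$.
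\end{proposition}

\begin{proof}
(i) {\it A splitting of $H_1(Y;\FF_p)$.} Let $1=K_0<K_1<\dots<K_t$ be the trivial group and the groups $K_A$ for the nontrivial $p$-subgroups $A$. Put
\[F_j=Y^{K_j},\qquad F_{t+1}=\emptyset,\qquad \Lambda_j=\FF_p[G/K_j],\qquad Q_j=H_1(F_j,F_{j+1};\FF_p).\]
We claim that $Q_j$ is projective over $\Lambda_j$. For $j=t$ the ring is semisimple. Let $j<t$, and let $H$ be the stabilizer of a cell of $F_j$ not in $F_{j+1}$. If the Sylow $p$-subgroup $A$ of $H$ is nontrivial, then $K_A\le H$, so $K_A\le K_j$. Thus $[H:K_j]$ is prime to $p$, and $C_*(F_j,F_{j+1};\FF_p)$ is a complex $C_2\to C_1\to C_0$ of projective $\Lambda_j$-modules. The second map is onto, as $F_j$ is connected. The first is injective by \eqref{eq:adm}. It splits, because projective $\Lambda_j$-modules are injective. The claim follows.

The sequences $0\to H_1(F_{j+1};\FF_p)\to H_1(F_j;\FF_p)\to Q_j\to0$ are exact, by \eqref{eq:adm} and connectedness. Choosing splittings, we have
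\[H_1(F_i;\FF_p)=\bigoplus_{j\ge i}Q_j,\qquad H_1(Y,F_i;\FF_p)=\bigoplus_{j<i}Q_j.\]

(ii) {\it Fixed sets of dimension at least four.} Do the following for each $j\le t$ with $\dim F_j\ge4$. Write $\Lambda_j^r=Q_j\oplus Q_j'$, with projections $\pi,\pi'$. Add loops $a_1,\dots,a_r,b_1,\dots,b_r$ of type $K_j$, and identify the module generated mod $p$ by the $a_k$ with $\Lambda_j^r$. Let $x_k$ be an integral $1$-cycle of $F_j$ whose class mod $p$ is $\pi(a_k)\in Q_j\subset H_1(F_j;\FF_p)$. Let $y_k$ be an integral combination of translates of $a_1,\dots,a_r$ which reduces to $\pi'(a_k)$. Attach $2$-handles of type $K_j$ along neutral circles representing
\[x_k+y_k+p\,b_k,\qquad k=1,\dots,r.\]
Call the result $Y'$.

Mod $p$, the boundary map sends the module of new $2$-cells of type $K_j$ isomorphically onto $Q_j\oplus Q_j'$, where $Q_j\subset H_1(Y;\FF_p)$ and $Q_j'$ lies in the span of the new loops. So $Q_j$ dies in $Y'$. For $j<i$ these submodules remain independent relative to the fixed set of $K_i$. So \eqref{eq:adm} holds for $Y'$ at $p$.

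Let $q\ne p$ be a prime. Each new $2$-cell has the same stabilizer as the corresponding translate of $b_k$, and it is the only $2$-cell whose boundary involves that translate. The coefficient is a unit mod $q$. So an absolute or relative $2$-cycle mod $q$ involves no new cell, and \eqref{eq:adm} holds at $q$.

Thus $Y'$ is admissible. What survives of $H_1(Y;\FF_p)$ comes from an $F_j$ of dimension at most three. If this dimension is at most two, then $F_j$ is a disk and we are done. So it remains to kill $H_1(F;\FF_p)$ when $Y$ is admissible and $F=F_j$ has dimension three.

(iii) {\it A fixed set of dimension three.} Put $K=K_j$. Now $m$ is odd, so each $2$-handle has a type $L$ with $d_L\ge5$. The set $F$ has no $2$-cells, its $1$-cells have type $K$, and $F_{j+1}$ is empty or an arc. So $C_1(F)$ is free over $\ZZ[G/K]$, and $H_1(F;\FF_p)=Q_j$ is an injective submodule of $C_1(F;\FF_p)$. Choose an equivariant retraction $\rho$ onto it. Lift $-\rho$ to an equivariant homomorphism $z:C_1(F)\to H_1(F)$.

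Let $J$ be the union of the $0$- and $1$-handles of $Y$. Form $J'$ by adding to $J$ a loop $b_e$ of type $K$ for each $1$-handle $e$ of type $K$. Shrink $J$ into $\Int J'$ towards its spine, and reroute each such $e$ as follows. Insert in its core an unlinked loop representing $z(e)+p\,b_e$. Push the resulting arc radially out of the shrunken $0$-handles. Make all these arcs embedded and disjoint by general position in the $3$-manifold $J'_K/G$, and frame them by Lemma~\ref{lem:neutral}(3). Taking the handles thin, we obtain an equivariant embedding $\psi:J\to\Int J'$. It preserves $u$, by the choice of framings. On $1$-chains,
\[\psi_\#(e)=e+z(e)+p\,b_e\]
for the handles of type $K$, and $\psi_\#$ fixes the other cells.

Next let $c\subset\partial J_L$ be the attaching circle of a $2$-handle of $Y$. The circle $\psi(c)$ is homotopic in $J'_L$ into $\partial J'$. Since $d_L\ge5$, the homotopy can be made to miss the image of the spine of $J$, and then be pushed out of $\Int\psi(J)$. By general position again, these homotopies become disjoint properly embedded annuli in $J'\setminus\Int\psi(J)$. Carry the framing of $\psi(c)$ along its annulus to the other end $c'\subset\partial J'_L$. Then $c'$ is neutral. Let $Y'$ be $J'$ with $2$-handles attached along all the $c'$. A neighborhood of each annulus, together with the new handle, is a $2$-handle attached to $\psi(J)$ along $\psi(c)$. So $\psi$ extends to an embedding $Y\to Y'$, and the boundary map on the $2$-cells of $Y'$ is $\psi_\#\circ\partial$.

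Mod $p$ we have $\psi_\#=1-\rho=0$ on $H_1(F;\FF_p)$, as required. We check \eqref{eq:adm} for $Y'$. Mod $q\ne p$, the terms $p\,b_e$ make $\psi_\#$ injective on absolute and relative $1$-chains, so there are no new $2$-cycles. Mod $p$, the chain complex relative to the fixed set of any $A\le K$ is unchanged. In particular $H_2(Y',(Y')^K;\FF_p)=0$. The remaining groups in \eqref{eq:adm} inject into this one, because $(Y')^K$ has no $2$-cells.

Finally, pushing in along a collar moves the image into $\Int Y'$.
\end{proof}

\subsection{Periodic maps of $\RR^m$}\label{subsec:euclid}

\begin{proposition}\label{prop:realize}
There is a $\TT$-manifold $X\supset Y_0$, diffeomorphic to $\RR^m$, with a linking system which gives an isomorphism $u:\pi_1(X\setminus Z)\to\ZZ^s$.
\end{proposition}

By applying Proposition~\ref{prop:kill} repeatedly, we get admissible handlebodies $Y_0\subset Y_1\subset\cdots$, each in the interior of the next, such that the image of
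\[\iota:H_1(Y_k)\to H_1(Y_{k+1})\]
lies in $2nH_1(Y_{k+1})$. By \eqref{eq:adm} at all primes, $H_2(Y_k)=0$ and $H_1(Y_k)$ is free abelian.

Each $Y_k$ is spin, since $H^2(Y_k;\FF_2)=0$. As $\iota$ is zero mod $2$, all spin structures of $Y_{k+1}$ have the same restriction to $Y_k$. Give $Y_k$ this spin structure. By uniqueness these structures are $G$-invariant and compatible with the inclusions.

The kernel of the surjection $u:\pi_1(Y_k\setminus Z)\to\ZZ^s$ is normally generated by finitely many loops. Push them to disjoint embedded circles in the free part of $\partial Y_k$. Attach $2$-handles of trivial type along them, framed so that the spin structure extends. By invariance it extends over all translates. Call the result $N_k$. Then $u:\pi_1(N_k\setminus Z)\to\ZZ^s$ is an isomorphism. This group is generated by meridians, so $N_k$ is simply connected. With $\Phi_k=H_2(N_k,Y_k)$ we have an exact sequence
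\begin{equation}\label{eq:phi}
0\to H_2(N_k)\to\Phi_k\xrightarrow{\ \partial\ }H_1(Y_k)\to0.
\end{equation}

\begin{lemma}\label{lem:spheres}
The map $\pi_2(N_k\setminus Z)\to H_2(N_k)$ is onto.
\end{lemma}

\begin{proof}
Each $Z_i$ is connected, and stays connected when the other $Z_j$ are removed. So $H_2(N_k,N_k\setminus Z)$ is generated by $s$ meridian disks, whose boundaries are independent in $H_1(N_k\setminus Z)$. Hence $H_2(N_k\setminus Z)\to H_2(N_k)$ is onto. Consider Hopf's exact sequence
\[\pi_2(N_k\setminus Z)\to H_2(N_k\setminus Z)\to H_2(\ZZ^s)\to0.\]
For $i<j$, the set $Z_i\cap Z_j$ is nonempty. Near one of its points take the torus which is the product of the two meridians. These tori generate $H_2(\ZZ^s)$ and are zero in $H_2(N_k)$. Subtracting them makes any class spherical without changing its image in $H_2(N_k)$.
\end{proof}

\begin{lemma}\label{lem:nest}
The inclusion $Y_k\subset Y_{k+1}$ extends to an equivariant embedding $N_k\to\Int N_{k+1}$ which is zero on $H_2$.
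\end{lemma}

\begin{proof}
Write $\iota=n\theta$. Since $H_1(Y_{k+1})$ is torsion free, $\theta$ is equivariant. Lift it to a homomorphism of abelian groups $\tilde\theta:H_1(Y_k)\to\Phi_{k+1}$, and put $\sigma=\sum_{h\in G}h\tilde\theta h^{-1}$. Then $\sigma$ is equivariant and $\partial\sigma=\iota$.

Let $c\subset\partial Y_k$ be one of the attaching circles of $N_k$, one from each orbit. As $u(c)=0$, it bounds a singular disk $\Delta$ in $N_{k+1}\setminus Z$. The classes $[\Delta]$ and $\sigma[c]$ in $\Phi_{k+1}$ have the same boundary. By \eqref{eq:phi} and Lemma~\ref{lem:spheres}, we can add a sphere in $N_{k+1}\setminus Z$ to arrange that $[\Delta]=\sigma[c]$.

Now deform the disks relative to their boundaries. Since $m\ge5$, they can be made to miss the spine of $Y_k$ and the rest of the singular set. Push them out of $\Int Y_k$. By general position in the quotient of the free part, they become embedded and disjoint, and meet $Y_k$ only in their boundaries, transversely.

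The framings of $c$ with a given orientation form two classes, as $\pi_1SO(m-2)=\ZZ/2$. The spin structure of $Y_k$ extends over the handle for exactly one of them. It extends over $N_k$ and over $N_{k+1}$. So the framing defined by $\Delta$ is the one used for $N_k$, and thickening the disks gives the embedding. The induced map $\Phi_k\to\Phi_{k+1}$ is $\sigma\partial$, which vanishes on $H_2(N_k)$. The result follows from \eqref{eq:phi}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:realize}]
Let $X$ be the union of the $N_k$ under these embeddings. It is a $\TT$-manifold without boundary. The embeddings preserve meridians, so the linking systems are compatible and $\pi_1(X\setminus Z)=\ZZ^s$. Each $N_k$ is simply connected with a $2$-dimensional spine, and $H_2(X)=0$. So $X$ is contractible. The set $X\setminus N_k$ is homotopy equivalent to the complement of the spine of $N_k$, and this spine has codimension at least three. Hence $X\setminus N_k$ is connected and simply connected. By Stallings' theorem \cite{St}, a contractible open smooth manifold of dimension $m\ge5$ which is simply connected at infinity is diffeomorphic to $\RR^m$.
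\end{proof}

\begin{remark}\label{rem:low}
If $m\le4$, every $d_A$ is at most $2$. By (S3), $\TT$ is then the set of types of a single representation $W$ of $G$.
\end{remark}

\subsection{Equivariant closed surfaces in $\RR^m$}\label{subsec:surface}

\begin{proposition}\label{prop:embed}
If $f$ has a local model of dimension $m\geq3$, then $\Sigma_g$ embeds equivariantly into an action on $\RR^m$.
\end{proposition}

\begin{proof}
Let $x_1,\dots,x_l$ represent the singular orbits, and let $n_1,\dots,n_l$ be their indices.

(a) Suppose $m\ge5$. Take $X$ from Proposition~\ref{prop:realize}, with $\nu\ge l$. We first choose points $y_k\in X$ of type $V_{x_k}$ in distinct orbits. For non-rigid types there are enough orbits by Lemma~\ref{lem:start}. A type $(H,V)$ with $V^H\ne0$ occurs on infinitely many orbits. A rigid type with $V^H=0$ has $H=G$, and by (M2) it is needed at most once.

Using $j_{x_k}$ and invariant exponential maps, embed a small invariant disk $\Delta_k$ about $x_k$ near $y_k$, and extend equivariantly. The punctured disks lie in the free part $X_1$ of $X$. We have $\pi_1(X_1)=\pi_1(X\setminus Z)=\ZZ^s$, and $G$ acts trivially on this group. So $\Pi=\pi_1(X_1/G)$ is a central extension of the cyclic group $G$ by $\ZZ^s$. Hence $\Pi$ is abelian.

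Let $\Sigma^\circ$ be the complement of the open disks in $\Sigma_g$. Put $S=\Sigma^\circ/G$, and let $\phi:H_1(S)\to G$ be the monodromy. The boundary circles $\gamma_k$ of $S$ are already mapped to $X_1/G$. Orient them as boundaries of the disks, and let $c_k\in\Pi$ be their classes. Then $c_k$ lifts $\phi(\gamma_k)$. Since $\sum\gamma_k=0$, the sum $c=\sum c_k$ lies in $\ZZ^s$. The $i$-th coordinate of $n_kc_k=[\partial\Delta_k]$ is $\epsilon_{A_i}(x_k)$ if $A_i$ fixes $x_k$, and is $0$ otherwise. The orbit of $x_k$ has $n/n_k$ points. So (M1) gives $nc=0$, and therefore $c=0$.

It follows that $\phi$ lifts to a homomorphism $H_1(S)\to\Pi$ with $\gamma_k\mapsto c_k$. As $\Pi$ is abelian, this is induced by a map $S\to X_1/G$ which extends the given map on $\partial S$. That map lifts to an equivariant map $\Sigma^\circ\to X_1$. On the orbit of $\partial\Delta_k$, the lift differs from the given embedding by an element of $G$. Compose the embedding of that orbit of disks with this element. We obtain an equivariant map $\Sigma_g\to X$ which embeds the disks and sends free points to free points. General position in $X_1/G$, away from the centers of the disks, makes it a smooth embedding.

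(b) Suppose $m\le4$, and let $W$ be as in Remark~\ref{rem:low}. If $W^G\ne0$, then $W$ is the sum of a faithful plane and a trivial representation. Let $M\subset W$ be the sum of that plane and a trivial line.

If $W^G=0$, then $m=4$, and we let $M$ be the unit sphere. In this case $f$ has no fixed point. Indeed, by (M2) a fixed point $x$ would be unique. Let $R\neq G$ be the kernel of the action on the plane orthogonal to the image of $j_x$. If $R=1$, then $x$ is the only singular point. This is impossible, since the monodromies of the branch points sum to zero. If $R\ne1$, then (M1) gives $\pm1\equiv0\pmod{[G:R]}$, which is also impossible.

In both cases the singular set of the $3$-manifold $M$ consists of at most two disjoint axes $M^{R_i}$. Each singular point of $\Sigma_g$ has stabilizer some $R_i$, and its tangent plane is identified with the normal plane of that axis. By (M1), the singular orbits split into pairs with equal stabilizers and opposite signs.

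For each pair, take a small sphere in $M/G$ centered on the corresponding axis. Its two cone points have the rotation data of the pair. If $l=0$, take one small sphere in the free part. Join the spheres into one by tubes in the free part. Then add $\bar g$ further tubes, where $\bar g$ is the genus of $\Sigma_g/G$. Let the first of them run along a loop whose monodromy generates $G$. The preimage in $M$ is a closed oriented invariant surface. It is connected, because of the first tube if $\bar g>0$, and because the stabilizers generate $G$ if $\bar g=0$. The action on it has the same order, quotient genus and rotation data as $f$. These data determine a periodic map up to conjugacy \cite{Ni}, so the proof is complete.
\end{proof}

\section{Proofs of the theorems}\label{sec:proof}

We use the following form of Smith theory \cite[Chapter III]{Bre}: if a finite $p$-group acts smoothly on $\RR^m$, its fixed set is an $\FF_p$-acyclic properly embedded submanifold. In particular it is nonempty and connected.

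\begin{proposition}\label{prop:nec}
Every action of $G$ on $X=\RR^m$ has a co-orientation. For any co-orientation, the types of the points of $X$ form a Smith system. If some $d_A\le2$, then $X^G$ is connected.
\end{proposition}

\begin{proof}
Let $A$ be a nontrivial $p$-subgroup, and put $F=X^A$. If $p$ is odd, a generator of $A$ defines a $G$-invariant complex structure on the normal bundle of $F$. If $p=2$, this bundle is orientable, as $H^1(F;\FF_2)=0$. Elements of odd order preserve its orientation, since $F$ is connected. So does the Sylow $2$-subgroup, as one sees at one of its fixed points. Thus a co-orientation exists. The set of types is closed under $V\mapsto V[L]$, because the action is locally linear.

(S1) Use an invariant metric. An element which fixes $y\in F$ and acts trivially on $T_yF$ fixes the connected manifold $F$. So the group of $(T_yX)[A]$ is the pointwise stabilizer $K$ of $F$. These types are the fibers of the $K$-bundle $TX|_F$, so they do not depend on $y$.

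(S2) Let $F$ have codimension two. It is then the fixed set of every nontrivial subgroup of $A$, so $A$ acts freely on $X\setminus F$. The group $H_1(X\setminus F)$ is infinite cyclic, generated by a meridian $\mu$, and $A$ acts trivially on it. Since $H_2(A)=0$, we have an exact sequence
\[0\to H_1(X\setminus F)\to H_1((X\setminus F)/A)\to A\to0.\]
A meridian $\bar\mu$ in the quotient maps to a generator of $A$, and $|A|\bar\mu=\mu$. So the middle group is $\ZZ$. Suppose that $X^B$ misses $F$ for some nontrivial $q$-subgroup $B$. As $X^B$ is connected and invariant, the composite $\pi_1(X^B/A)\to\ZZ\to A$ is onto. Hence the subgroup $\pi_1(X^B)$, which has finite index, has an infinite cyclic quotient. This contradicts $H_1(X^B;\FF_q)=0$.

(S3) Let $\dim F\le2$. Being orientable and $\FF_p$-acyclic, $F$ is a point, a line or a plane. So the action of $G$ on $F$ is conjugate to a linear one, and $X^G=F^G$ is nonempty and connected. The type is constant along $X^G$. At a fixed point $y$, the decomposition of $T_yX$ into planes shows that $G$ acts on $T_yF$ trivially or by rotations. So every stabilizer on $F$ is $K_A$ or $G$.
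\end{proof}

\begin{remark}
For $n=pq$ and $m\le6$, conditions (S2) and (S3) force a fixed point. This recovers a theorem of Smith \cite{Sm}. That theorem is specific to such periods; compare \cite[Section 6]{GMZ}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main2} and Corollary~\ref{cor:pairs}]
The theorem follows from Proposition~\ref{prop:nec}, Proposition~\ref{prop:realize}, Lemma~\ref{lem:start}(1) and Remark~\ref{rem:low}. The conditions in the corollary are necessary by (S1) and (S3). If they hold, the types $V[L]$ and $W[L]$, for $L\le G$, form a Smith system.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Sufficiency is Proposition~\ref{prop:embed}. Conversely, let $e:\Sigma_g\to X=\RR^m$ be an equivariant embedding. It preserves stabilizers. Take the Smith system of $X$, and put $V_x=T_{e(x)}X$ and $j_x=de_x$. If $d_A=m-2$, then $e(\Sigma_g)$ meets $X^A$ transversely in $e(\Sigma_g^A)$. The sum in (M1) is their intersection number, which is zero because $H_2(X)=0$. If some $d_A\le2$, then $X^G$ is connected, and (M2) follows.
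\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
(1) Write $P$ for the subgroup of order $p$. Suppose $E_g(f)\le2k+3$. Taking a product with a trivial action, we get a local model of dimension $2k+3$. The group $K_P$ fixes $\Sigma(p)$ pointwise, so $K_P=P$, as $f$ is separated. Write $d_P=2a_p+1$. Since $U_P$ contains $\ell_p$ non-isomorphic nontrivial planes, $a_p\le k+1-\ell_p$. At a singular point $x$ write
\begin{equation}\label{eq:planes}
V_x=\RR\oplus T_x\Sigma_g\oplus\Omega_1\oplus\dots\oplus\Omega_k,
\end{equation}
where $G_x$ acts on each plane $\Omega_i$ by rotations. For $P\le G_x$, let $I_p$ be the set of $i$ such that $P$ fixes $\Omega_i$ pointwise. Then $|I_p|=a_p$, and the equalities $K_P=P$ say that $(I_p)$ is an antichain.

Conversely, let the $a_p$ and the antichains be given. Each $p$ appears in an antichain with at least two members, so $1\le a_p\le k-1$. Let $U_P$ be the sum of a trivial $\RR^{2a_p+1}$ and $k+1-a_p$ nontrivial planes, among which all $\ell_p$ angles occur. Orient $U_P/U_P^P$. Define $V_x$ by \eqref{eq:planes}, letting each $P\le G_x$ act trivially on $\Omega_i$ for $i\in I_p$, and on the other $\Omega_i$ so that $V_x|_P\cong U_P$. Use this isomorphism to orient $V_x/V_x^P$. The antichain condition gives $V_x[P]=(P,U_P)$. So the types $V_x[L]$ satisfy (S1). Since $3\le d_P\le m-4$ for $m=2k+3$, the conditions (S2), (S3), (M1) and (M2) are empty. Theorem~\ref{main1} applies.

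(2) We reduce from satisfiability with three distinct literals in each clause, which is NP-complete \cite{GJ}. Given such a formula, assign distinct primes, the smallest ones which are at least $13$, to the symbols
\[s_1,s_2,\quad t_1,\dots,t_6,\quad w_1,\dots,w_{20},\quad p_\alpha\ \text{ for each literal }\alpha.\]
Let $n$ be their product. Consider the following indices: each of these primes, the products $w_1\cdots w_{20}$ and $s_1s_2t_1\cdots t_6$, and
\begin{align*}
&s_1s_2t_1t_2\,p_vp_{\bar v}&&\text{for each variable }v,\\
&w_1\cdots w_{12}\,p_\alpha p_\beta p_\gamma&&\text{for each clause }\alpha\vee\beta\vee\gamma.
\end{align*}
For each such index $d$, take two branch points on $S^2$ with monodromies $\pm n/d\in\ZZ/n$. For $d=s_1,s_2$, add branch points with monodromies $\pm jn/d$, $2\le j\le6$. The monodromies sum to zero and generate $\ZZ/n$. So they define a periodic map $f$, and they can be computed in polynomial time. The map is separated, with $\ell_{s_1}=\ell_{s_2}=6$ and all other $\ell_p=1$. Apply (1) with $k=6$.

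Suppose that the $a_p$ exist. Then $a_{s_1}=a_{s_2}=1$. By Sperner's theorem \cite{Sp}, the only antichain of size $\binom{2r}{r}$ in a set of $2r$ elements consists of the subsets of size $r$. So all $a_{w_i}=3$. In an antichain containing two singletons, the other sets lie in the remaining four elements. So all $a_{t_i}=2$.

Two triples in a set of four elements contain five of its six pairs, which leaves no room for both $I_{t_1}$ and $I_{t_2}$. Hence $a_{p_v}$ and $a_{p_{\bar v}}$ are not both at least $3$. Given three distinct nonempty subsets of $\{1,\dots,6\}$ of size at most two, at least nine of the twenty triples contain one of them. This leaves no room for $I_{w_1},\dots,I_{w_{12}}$. Hence each clause has a literal $\alpha$ with $a_{p_\alpha}\ge3$. Making these literals true satisfies the formula.

Conversely, given a satisfying assignment, put $a_{p_\alpha}=3$ for true literals and $a_{p_\alpha}=2$ for false ones, and keep the other values above. For a variable, use the antichain $\{5\},\{6\},\{1,4\},\{2,4\},\{3,4\},\{1,2,3\}$. A clause needs fifteen sets, of which at most two are pairs and the rest are triples. There are $16$ triples not containing $\{1,2\}$, and $13$ triples containing neither $\{1,2\}$ nor $\{1,3\}$. So these antichains exist, and those for the remaining indices are clear. Thus $E_g(f)\le15$ if and only if the formula is satisfiable.
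\end{proof}

\begin{remark}
Let $f$ be separated and without fixed points, and suppose that each index has at most $\ell=\max\ell_p$ prime factors. Then $E_g(f)=2\ell+3$. The upper bound follows from Theorem~\ref{main3}(1) with $k=\ell$ and all $a_p=1$. For the lower bound, some stabilizer lies strictly between $P=K_P$ and $G$, so $d_P\ge3$ by (S3). This value does not depend on the number $\omega$ of primes dividing $n$. In an orthogonal action containing $f$, the $\omega$ subgroups $P$ must fix different sets of planes, so the dimension is at least $2\log_2\omega$.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:sphere}]
The first statement follows by adding or removing the point at infinity. For the second, suppose that $f$ embeds into a smooth action on $S^m$. By the Lefschetz formula, the fixed set of $G$ in $S^m$ has Euler characteristic $0$ or $2$. So it is not the finite set $\Sigma_g^G$, and there is a fixed point off the surface. Removing it gives an action on $\RR^m$.
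\end{proof}

\end{document}
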